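# $E_k$-monoids are simplicial objects: the higher Segal construction is fully faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k$, the $\infty$-category of $E_k$-monoids is a full subcategory of the $\infty$-category of simplicial objects in one variable, cut out by an explicit Segal condition. No grouplike hypothesis is needed. The embedding extends Poguntke's higher Segal construction and takes values in lower $(2k-1)$-Segal objects. We deduce it from a more general theorem: the Artin–Mazur codiagonal is fully faithful on reduced unital multisimplicial objects. This also determines the structure encoded by the higher Waldhausen construction. We further construct a Joyal-type model structure for $E_k$-spaces on $(k-1)$-reduced simplicial sets, and we classify the higher Segal spaces that satisfy the Kan condition.

## 1. Introduction

### Background

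A homotopy coherent monoid $A$ is the same thing as a simplicial object with $X_n\simeq A^n$ [Se]. For $1<k<\infty$, the standard Segal-type descriptions of $E_k$-monoids replace $\Delta$ by $\Delta^k$ (Dunn additivity, [HA, 5.1.2.2]) or by $\Theta_k$ [Be, Ba]. Bousfield [Bo] gave a one-variable description of $k$-fold loop spaces, that is, of the grouplike case. Another route goes through $(\infty,k)$-categories and marked simplicial sets [Lo]. It uses the Street nerve, which differs from the nerve studied here.

Dyckerhoff and Kapranov [DK] introduced a hierarchy of $d$-Segal conditions. Poguntke [Po] studied two basic families of examples:

- the higher Segal construction $S_\oplus^{\langle k\rangle}$, which has the form $n\mapsto A^{\binom nk}$ for a symmetric monoidal category $A$, and which he proved to be lower $(2k-1)$-Segal;
- the higher Waldhausen construction $S^{\langle k\rangle}(\mathcal E)$, which he proved to be $2k$-Segal for abelian $\mathcal E$.

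He left their algebraic meaning for further investigation. Since then, $2$-Segal objects have been identified with augmented stable double Segal objects [BOORS]. For $d>2$ the conditions have been characterized by excision [Wa], by lax structures in correspondences [GG, Dy], and, for sets, by coskeletality and finitely many conditions [Ha]. They have been classified in abelian and stable categories [DJW] and studied for partial groups [HL].

This paper determines what Poguntke's constructions encode. To my knowledge, Theorems A–D below are new for $k\ge2$.

### Results

Fix $k\geq1$, and identify posets with their nerves. Let $P\subseteq\mathbb N^k$ carry the componentwise order. A simplex $\gamma=(\gamma_1,\dots,\gamma_k)\colon[m]\to P$ is **essential** if there are indices $w_0<\dots<w_k$, called *witnesses*, with
$$\gamma_r(w_{r-1})<\gamma_r(w_r)\qquad(1\le r\le k).$$
The inessential simplices form a simplicial subset containing the $(k-1)$-skeleton. Let $\langle P\rangle$ be the result of collapsing this subset to a point. Put
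$$P_k(n)=\{0\le x_1\le\dots\le x_k\le n\},\qquad M^n=M_k^n=\langle P_k(n)\rangle,\qquad K^a=\langle[a_1]\times\dots\times[a_k]\rangle .$$
These are functors of $[n]\in\Delta$ and $a\in\Delta^k$.

The diagonal gives a map $\delta\colon\Delta^n\to M^n$. Each $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$ gives a $k$-simplex $\sigma_I$ of $M^n$, whose $r$-th vertex is $(i_1,\dots,i_r,i_{r+1}-1,\dots,i_k-1)$.

Let $\mathcal C$ be an $\infty$-category with finite limits. For a simplicial object $X$ of $\mathcal C$ and a finite simplicial set $Z$, write $X(Z)=\lim_{\Delta^m\to Z}X_m$. Let $T$ be the Artin–Mazur codiagonal [AM] from $k$-fold simplicial objects to simplicial objects, recalled in §2. For an $E_k$-monoid $A$, let $N_kA$ be the codiagonal of its $k$-fold bar construction.

**Theorem A.** *The functor $N_k\colon\operatorname{Mon}_{E_k}(\mathcal C)\to\operatorname{Fun}(\Delta^{op},\mathcal C)$ is fully faithful. Its essential image consists of those $X$ for which both maps*
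$$X_n\xleftarrow{\ \delta^*\ }X(M^n)\xrightarrow{\ (\sigma_I^*)\ }X_k^{\binom nk}\tag{$\mathrm{Seg}_k$}$$
*are equivalences for all $n\geq0$. The object $N_kA$ is lower $(2k-1)$-Segal, and for commutative $A$ it is the higher Segal construction.*

For $k=1$, $(\mathrm{Seg}_k)$ is Segal's condition. For $k=2$ and $\mathcal C=\mathrm{Cat}$, the theorem says that a braided monoidal category is a simplicial category with a property.

The difficulty is already visible for $k=2$. A $3$-simplex $(a,m,b)\in A^3$ has faces $a$, $am$, $mb$ and $b$. No simplicial operator extracts $m$, and without inverses one cannot solve for it. So even the projections in the formula $X_n\simeq A^{\binom nk}$ have to be reconstructed.

Call a $k$-fold simplicial object $Y$ **reduced** if $Y_a\simeq *$ whenever some $a_r=0$. Call it **unital** if in each variable the degeneracies induce equivalences $Y_{n-1}\simeq Y_n\times_{Y_{\{i,i+1\}}}Y_0$. Objects that are Segal or $2$-Segal in each variable are unital [FGKPW].

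**Theorem B.** *The codiagonal $T$ is fully faithful on reduced unital $k$-fold simplicial objects. Its inverse is given by $(RX)_a=X(K^a)$. Its essential image consists of those $X$ for which $RX$ is reduced and unital and the natural maps $X_n\leftarrow X(M^n)\to(TRX)_n$ are equivalences.*

For an abelian category $\mathcal E$ it follows that $R\,S^{\langle k\rangle}(\mathcal E)\simeq S_\bullet\cdots S_\bullet\mathcal E$ (§8). Thus $S^{\langle k\rangle}(\mathcal E)$ encodes exactly the $k$ commuting $2$-Segal structures of the iterated Waldhausen construction.

We say that a simplicial set or space **starts in degree $p$** if it is terminal in all degrees $<p$.

**Theorem C.** *Simplicial sets starting in degree $k$ carry a left proper combinatorial simplicial model structure whose cofibrations are the monomorphisms and whose underlying $\infty$-category is that of all $E_k$-monoids in spaces.*

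The fibrant objects are described explicitly in §7. For $k=1$ this recovers the description of monoids by one-vertex quasi-categories.

The Dyckerhoff–Kapranov conditions alone do not imply $(\mathrm{Seg}_k)$, even for objects starting in degree $k$ (Example 6.3). In the grouplike case they do. Call a simplicial space **Kan** if all horn maps $X_m\to X(\Lambda^m_i)$ are surjective on $\pi_0$.

**Theorem D.** *For a Kan simplicial space $X$, the following are equivalent:*

1. *$X$ is lower $(2k-1)$-Segal;*
2. *$X$ is $2k$-Segal;*
3. *$X$ is upper $(2k+1)$-Segal;*
4. *$X_m\to X(\Lambda^m_i)$ is an equivalence for all $m>k$ and all $i$.*

*Moreover, $N_k$ identifies $k$-fold loop spaces with the Kan $2k$-Segal spaces that start in degree $k$.*

The first part is a non-additive analogue of the classification in [DJW].

## 2. Conventions

The constructions in Theorems A and B use only finite limits. By the Yoneda lemma, whether one of the resulting maps is an equivalence can be checked after applying the functors $\operatorname{Map}(c,-)$. We therefore work with spaces.

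Regard multisimplicial sets as discrete multisimplicial spaces, and write $Y(Z)=\operatorname{Map}(Z,Y)$. A map is a **$Y$-equivalence** if $Y(-)$ inverts it. We call $Z$ **$Y$-trivial** if $Y(Z)\simeq *$. We use three standard facts.

**(F1)** The functor $Y(-)$ sends pushouts along monomorphisms to pullbacks. Suppose that $Y(*)\simeq*$. Then $Y(-)$ sends wedges to products, and collapsing a $Y$-trivial subobject is a $Y$-equivalence.

**(F2)** A bisimplicial map $f$ is a $Y$-equivalence if $f_{\bullet,c}$ is a $Y_{\bullet,c'}$-equivalence for all $c,c'$. This follows from the end formula $Y(Z)\simeq\int_cY_{\bullet,c}(Z_{\bullet,c})$. The same holds for any one variable of a multisimplicial object.

**(F3)** If $Y_a\simeq*$ on a downward closed set of degrees containing the degrees of all nondegenerate simplices of $Z$, then $Z$ is $Y$-trivial. This follows by skeletal induction.

Let $\operatorname{Dec}=\operatorname{Dec}_k$ be restriction along the join:
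$$(\operatorname{Dec}X)_a=X_{[a_1]*\dots*[a_k]}.$$
We call $[a_r]$ the $r$-th *block*. The codiagonal $T=T_k$ is the right adjoint of $\operatorname{Dec}$, so
$$(TY)(Z)\simeq Y(\operatorname{Dec}Z).$$
For $k\ge2$, associativity of the join gives
$$T_kY\simeq T_2Y',\qquad\text{where}\quad Y'_{\bullet,c}=T_{k-1}(Y_{\bullet,\dots,\bullet,c}).\tag{2.1}$$
Each $Y'_{b,\bullet}$ is a limit of simplicial spaces of the form $Y_{a_1,\dots,a_{k-1},\bullet}$.

For a $k$-fold simplicial set $Z$, let $\partial_0Z$ be the subobject generated by the $Z_a$ with some $a_r=0$. If $Y$ is reduced, then $Z\to Z/\partial_0Z$ is a $Y$-equivalence by (F1) and (F3).

By Dunn additivity, the $k$-fold bar construction identifies $E_k$-monoids with the $k$-fold simplicial objects that are reduced and Segal in each variable. Equivalently, restriction to the unit cubes gives $Y_a\simeq (Y_{1,\dots,1})^{a_1\cdots a_k}$ for all $a$. We call such $Y$ **$k$-fold monoids**.

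## 3. Homotopy invariance

Let $p\geq1$. A simplicial space $X$ is **$p$-invariant** if it starts in degree $p$ and the projection $Z\wedge\Delta^1_+\to Z$ is an $X$-equivalence for every simplicial set $Z$ starting in degree $p$.

For such $X$, pointed simplicial homotopy equivalences between simplicial sets starting in degree $p$ are $X$-equivalences. In particular, a simplicial set that starts in degree $p$ and has a pointed contraction is $X$-trivial.

**Lemma 3.1.** *A reduced unital simplicial space $X$ is $1$-invariant.*

*Proof.* For any simplicial set $Z$ put $\operatorname{Cyl}Z=(Z\times\Delta^1)\sqcup_{Z_0\times\Delta^1}Z_0$. We show that $\operatorname{Cyl}Z\to Z$ is an $X$-equivalence. Since $\operatorname{Cyl}$ preserves colimits and monomorphisms, we may assume $Z=\Delta^n$.

The usual decomposition of the prism presents $\operatorname{Cyl}\Delta^n$ as a chain of the objects $\Delta^{n+1}/\Delta^{\{i,i+1\}}$, $0\le i\le n$, glued along copies of $\Delta^n$. Unitality says that each of these objects maps to $\Delta^n$ by an $X$-equivalence. Now apply (F1). ∎

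**Lemma 3.2.** *If a bisimplicial space $Y$ is $p$-invariant in the first variable and $q$-invariant in the second, then $T_2Y$ is $(p+q)$-invariant.*

*Proof.* The nondegenerate simplices of $\operatorname{Dec}_2\Delta^n$ have bidegrees $(b,c)$ with $b+c\le n$. By (F3), $T_2Y$ starts in degree $p+q$.

Let $Z$ start in degree $p+q$, and put $D=\operatorname{Dec}_2Z$. The object $\operatorname{Dec}_2\Delta^1$ consists of an edge $I_1$ in the first direction and an edge $I_2$ in the second, meeting at a vertex. Hence
$$\operatorname{Dec}_2(Z\wedge\Delta^1_+)=(D\wedge I_{1+})\sqcup_D(D\wedge I_{2+}).$$
It suffices to show that both projections $D\wedge I_{r+}\to D$ are $Y$-equivalences. By symmetry we take $r=1$.

Let $V\subseteq D$ be the $(p-1)$-skeleton in the first variable. The map $(D/V)\wedge I_{1+}\to D/V$ is a $Y$-equivalence by (F2). It remains to show that $V$ and $V\wedge I_{1+}$ are $Y$-trivial.

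Filter $V$ by its skeleta in the first variable. For $b<p$, let $F_b$ be the pointed simplicial set $Z_{[b]*\bullet}$ modulo the simplices that are degenerate in the first block. In any fixed first degree, the filtration quotients of $V$ and of $V\wedge I_{1+}$ are wedges of copies of some $F_b$.

The simplicial set $F_b$ starts in degree $q$, because $b+c+1<p+q$ when $c<q$. It also has a pointed contraction, as follows. For $\tau\colon[c]\to[1]$, restrict along the endomorphism of $[b]*[c]$ that sends $\tau^{-1}(0)$ to the last vertex of $[b]$ and fixes all other vertices. This defines a simplicial homotopy that commutes with degeneracies in the first block. One end is the identity, and the other factors through $Z_b=*$.

By $q$-invariance and (F2), all the filtration quotients are $Y$-trivial. ∎

Induction using (2.1) gives the following.

**Corollary 3.3.** *If $Y$ is a reduced unital $k$-fold simplicial space, then $TY$ is $k$-invariant.*

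## 4. The extension theorem

The next result says that a simplex of $TY$ extends uniquely from the diagonal to all of $M^n$. It supplies the missing projections.

**Theorem 4.1.** *If $Y$ is reduced and unital, then $\delta\colon\Delta^n\to M^n_k$ is a $TY$-equivalence.*

*Proof.* We use induction on $k$. For $k=1$ we have $M_1^n=\Delta^n/\operatorname{sk}_0\Delta^n$, and the claim follows from (F1).

Let $k\ge2$, and let $Y'$ be as in (2.1). By §3, it is $(k-1)$-invariant in the first variable and $1$-invariant in the second. Put $P=P_k(n)$ and $Z=\operatorname{Dec}_2M_k^n$. We must show that $\operatorname{Dec}_2\Delta^n\to Z$ is a $Y'$-equivalence.

Apart from the base point, $Z_{b,c}$ consists of the pairs
$$u\colon[b]\to P,\qquad v\colon[c]\to P,\qquad u(b)\le v(0),$$
whose concatenation $u*v$ is essential. Say that $u$ is *$j$-essential* if $(u_1,\dots,u_j)$ is essential as a simplex of $\mathbb N^j$. Every simplex is $0$-essential. Define two pointed subobjects of $Z$:

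- $Z'$ consists of the pairs in which $u$ is not $(k-1)$-essential;
- $Z''$ consists of the pairs in which $v_k$ is constant.

All homotopies below come from an inequality $\varphi\le\mathrm{id}$ or $\mathrm{id}\le\varphi$ of poset maps. Such a homotopy applies $\varphi$ to an initial or a final segment of a simplex.

**Step 1: $Z'$ is $Y'$-trivial.** The simplicial set $Z'_{b,\bullet}$ is the wedge, over all $u$ that are not $(k-1)$-essential, of
$$F_u=P_{\ge u(b)}\big/\{v: u*v\text{ is inessential}\}.$$
Fix $u$. Let $q\le k-1$ be least such that $u$ is not $q$-essential. Let $s$ be least such that $u|_{[0,s]}$ is $(q-1)$-essential. Then $u_q$ is constant on $[s,b]$, since otherwise $u$ would be $q$-essential. Call its value there $h$.

We claim that $u*v$ is essential if and only if there are $w_q<\dots<w_k$ in the domain of $v$ with
$$v_q(w_q)>h,\qquad v_r(w_{r-1})<v_r(w_r)\quad(q<r\le k).\tag{4.1}$$
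Given such indices, prefix them by witnesses for $u|_{[0,s]}$. Conversely, any witnesses for $u*v$ have $w_q$ in the second block and $w_{q-1}\ge s$, which gives (4.1).

Since $q<k$, condition (4.1) requires at least two vertices. So $F_u$ starts in degree $1$. The map
$$\varphi(y)=(\min(y_1,h),\dots,\min(y_q,h),y_{q+1},\dots,y_k)$$
is an endomorphism of $P_{\ge u(b)}$ with $\varphi\le\mathrm{id}$. Its homotopy can only lower coordinate $q$, and it leaves the later coordinates unchanged. It therefore preserves the failure of (4.1). Moreover, $\varphi v$ never satisfies (4.1). So the homotopy descends to a pointed contraction of $F_u$. Now apply $1$-invariance and (F2).

**Step 2: $Z''$ is $Y'$-trivial.** The simplicial set $Z''_{\bullet,c}$ is the wedge, over all $v$ with $v_k$ constant, of
$$G_v=P_{\le v(0)}\big/\{u:u*v\text{ is inessential}\}.$$
Let $h$ be the value of $v_k$. Then $u*v$ is essential if and only if
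$$(u_1,\dots,u_{k-1})\text{ has witnesses }w_0<\dots<w_{k-1}\text{ with }u_k(w_{k-1})<h.\tag{4.2}$$
Indeed, for any witnesses of $u*v$, the $k$-th coordinate at $w_{k-1}$ is less than $h$, so $w_{k-1}$ lies in the first block. Conversely, given (4.2), take any $w_k$ in the second block.

It follows that $G_v$ starts in degree $k-1$ and that $Z'\cap Z''=*$. The endomorphism $\psi(x)=(x_1,\dots,x_{k-1},h)$ of $P_{\le v(0)}$ satisfies $\mathrm{id}\le\psi$. Its homotopy preserves the failure of (4.2), and $\psi u$ never satisfies (4.2). So $G_v$ has a pointed contraction. Apply $(k-1)$-invariance and (F2).

**Step 3: the quotient.** By Steps 1 and 2, the map $Z\to E=Z/(Z'\vee Z'')$ is a $Y'$-equivalence. The non-base simplices of $E$ are all pairs with $u(b)\le v(0)$ such that $u$ is $(k-1)$-essential and $v_k$ is nonconstant. For such a pair, $u*v$ is automatically essential.

Define pointed subobjects $E\supseteq E_1\supseteq E_2\supseteq E_3$ by successively imposing the conditions
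$$u_k=u_{k-1};\qquad v\text{ lies in the diagonal};\qquad u\text{ lies in the diagonal}.$$
Each inclusion is a $Y'$-equivalence by (F2):

- For $E_1\subseteq E$, fix $v$. The endomorphism $x\mapsto(x_1,\dots,x_{k-1},x_{k-1})\le x$ of $P_{\le v(0)}$ preserves the first $k-1$ coordinates. It gives a pointed deformation retraction of the wedge summand indexed by $v$, which starts in degree $k-1$.
- For $E_2\subseteq E_1$, fix $u$. The endomorphism $y\mapsto(y_k,\dots,y_k)\ge y$ of $P_{\ge u(b)}$ preserves the last coordinate. It gives a pointed deformation retraction of the wedge summand indexed by $u$, which starts in degree $1$.
- For $E_3\subseteq E_2$, fix $v$, and write $v(0)=(h,\dots,h)$. The inclusion of wedge summands is $\Delta^h/\operatorname{sk}_{k-2}\Delta^h\to M_{k-1}^h$. This is a $Y'_{\bullet,c'}$-equivalence for every $c'$, by the inductive hypothesis, (F1) and (F3).

Finally, $\operatorname{Dec}_2\Delta^n\to E$ factors through $E_3$. It presents $E_3$ as the quotient by the pairs in which $u$ takes at most $k-1$ values or $v$ is constant. The nondegenerate pairs of this kind have $b<k-1$ or $c=0$, so they generate a $Y'$-trivial subobject by (F3).

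Hence $\operatorname{Dec}_2\Delta^n\to E$ is a $Y'$-equivalence. By two-out-of-three, so is $\operatorname{Dec}_2\Delta^n\to Z$. ∎

## 5. Proofs of Theorems B and A

Let $\Delta[a]$ be the representable $k$-fold simplicial set, and put
$$Q^a=\Delta[a]/\partial_0\Delta[a],\qquad W^n=\operatorname{Dec}\Delta^n/\partial_0\operatorname{Dec}\Delta^n .$$
For a simplex $\gamma$ defined on a join of $k$ blocks, set
$$e(\gamma)=(\gamma_r|_{\text{block }r})_{1\le r\le k}.$$
If all $k$ restrictions are nonconstant, then $\gamma$ is essential: take as witnesses the first vertex of the join and the last vertex of each block. So $e$ induces natural maps
$$e^a\colon\operatorname{Dec}K^a\to Q^a,\qquad e^n\colon\operatorname{Dec}M^n\to W^n .$$
For the second map, note that the $k$ restrictions concatenate to a monotone map because $\gamma_r\le\gamma_{r+1}$.

Now let $[n]=[a_1]*\dots*[a_k]$. Apply, in coordinate $r$, the inclusion of block $r$ or the monotone retraction onto it. This gives retraction diagrams
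$$K^a\xrightarrow{\iota}M^n\xrightarrow{\rho}K^a,\qquad Q^a\xrightarrow{\iota}W^n\xrightarrow{\rho}Q^a,\tag{5.1}$$
compatible with $e$. The maps $\iota$ are natural in $a$. They define a map $\operatorname{Dec}\big(X(M^\bullet)\big)\to RX$, whose adjoint
$$\kappa\colon X(M^\bullet)\to TRX$$
is the second map in Theorem B.

### Proof of Theorem B

Let $Y$ be reduced and unital, and put $X=TY$. The composite $e^n\circ\operatorname{Dec}\delta$ is the quotient map $\operatorname{Dec}\Delta^n\to W^n$, which is a $Y$-equivalence. By Theorem 4.1, $e^n$ is a $Y$-equivalence. By (5.1), so is its retract $e^a$. We obtain natural equivalences
$$Y_a\xleftarrow{\ \sim\ }Y(Q^a)\xrightarrow{\ \sim\ }Y(\operatorname{Dec}K^a)=(RTY)_a.\tag{5.2}$$

Since $e$ commutes with $\iota$, there is a commutative square
$$\begin{array}{ccc}Y(W^\bullet)&\longrightarrow&X(M^\bullet)\\ \downarrow&&\downarrow{\scriptstyle\kappa}\\ T\big(Y(Q^\bullet)\big)&\longrightarrow&TRX.\end{array}$$
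Its horizontal maps are equivalences. Under $Y(Q^\bullet)\simeq Y$, its left map is restriction along $\operatorname{Dec}\Delta^n\to W^n$, so it is an equivalence too. Hence $\kappa$ is an equivalence.

Thus $T$ takes values in the full subcategory $\mathcal X$ described in the theorem. By the definition of $\mathcal X$, the functor $R$ sends $\mathcal X$ to reduced unital objects, and $\delta^*$ and $\kappa$ give a natural equivalence $TR\simeq\mathrm{id}_{\mathcal X}$. Together with (5.2), this shows that $T$ and $R$ are inverse equivalences. ∎

**Lemma 5.1.** *Let $Y$ be a $k$-fold monoid. Restriction to the multisimplices $(\{i_r-1,i_r\})_r$ of $\operatorname{Dec}\Delta^n$, for $I=\{i_1<\dots<i_k\}$, is an equivalence $(TY)_n\to\prod_IY_{1,\dots,1}$.*

*Proof.* Let $Z_r\subseteq Z_0=\operatorname{Dec}\Delta^n$ consist of the tuples $(f_1,\dots,f_k)$ in which $f_1,\dots,f_r$ are simplices of the spine of $\Delta^n$. In the $r$-th variable, $Z_r\subseteq Z_{r-1}$ is a disjoint union of spine inclusions. It is therefore a $Y$-equivalence by (F2). Finally, $Z_k/\partial_0Z_k=\bigvee_IQ^{(1,\dots,1)}$. ∎

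### Proof of Theorem A

Full faithfulness follows from Theorem B.

The cube $[1]^k$ has exactly one nondegenerate essential simplex. Hence $K^{(1,\dots,1)}=S^k=\Delta^k/\partial\Delta^k$. If $X$ starts in degree $k$, then $(RX)_{1,\dots,1}\simeq X_k$, and the second map of $(\mathrm{Seg}_k)$ is the composite
$$X(M^n)\xrightarrow{\kappa}(TRX)_n\longrightarrow\prod_I(RX)_{1,\dots,1}.\tag{5.3}$$
So $N_kA$ satisfies $(\mathrm{Seg}_k)$ by Theorem B and Lemma 5.1.

Conversely, suppose that $X$ satisfies $(\mathrm{Seg}_k)$. Witnesses for a simplex of $P_k(n)$ give
$$\gamma_1(w_0)<\gamma_1(w_1)<\gamma_2(w_2)<\dots<\gamma_k(w_k).$$
Thus $M^n=*$ for $n<k$, and $(\mathrm{Seg}_k)$ shows that $X$ starts in degree $k$.

In (5.1), the map $\iota$ sends the unit cubes of $K^a$ to those $\sigma_I$ for which each edge $\{i_r-1,i_r\}$ lies in block $r$. The map $\rho$ sends every other $\sigma_I$ to the base point. Consequently
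$$(RX)_a\longrightarrow\big((RX)_{1,\dots,1}\big)^{a_1\cdots a_k}$$
is a retract of the equivalence (5.3). So $RX$ is a $k$-fold monoid. By Lemma 5.1 and (5.3), $\kappa$ is an equivalence. Hence $X\simeq X(M^\bullet)\simeq TRX$ lies in the image of $N_k$.

Next, let $A$ be a commutative monoid, viewed as a special functor on finite pointed sets. Its $k$-fold bar construction is $A\circ Q^{(1,\dots,1)}$, and its higher Segal construction is $A\circ S^k$. The map $e\colon\operatorname{Dec}S^k\to Q^{(1,\dots,1)}$ induces $A\circ S^k\to N_kA$. A surjection $[n]\to[k]$ is determined by its set $I$ of jumps. Under Lemma 5.1, this map is therefore the identity of $\prod_IA$ in each degree.

The remaining assertion is Proposition 6.2 below. ∎

## 6. The Dyckerhoff–Kapranov conditions

A simplicial object $X$ is lower (upper) $d$-Segal if, for each $n\geq d$, the inclusion into $\Delta^n$ of the lower (upper) triangulation of the cyclic polytope $C([n],d)$ is an $X$-equivalence. It is $d$-Segal if both conditions hold. Either $d$-Segal condition implies both $(d+1)$-Segal conditions [Po, Proposition 2.10].

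Call $J\subseteq[n]$ **gapped** if no two of its elements are adjacent. Let $\Lambda^J\subseteq\Delta^n$ be the union of the faces that do not contain $J$. Gale's evenness criterion gives the following descriptions.

- The lower triangulation of $C([n],2k-1)$ is generated by the disjoint unions of $k$ adjacent pairs. Its faces are the subsets containing no gapped set of size $k+1$.
- The upper triangulation of $C([2m],2m-1)$ is $\Lambda^{\{1,3,\dots,2m-1\}}$.

We will use the following filtration.

**(H)** Let $J\ne\emptyset$ and $z\notin J$. Then $\Delta^n$ is obtained from $\Lambda^J$ by attaching the simplices $S\cup\{z\}$, for $J\subseteq S\subseteq[n]\setminus\{z\}$, in order of increasing size. Each is attached along its horn at $z$. The first has dimension $|J|$, and the others have larger dimension.

Say that $X$ has property $G_p$ if $\Lambda^J\subseteq\Delta^n$ is an $X$-equivalence for every gapped $J$ with $|J|\geq p+1$. The next lemma is one direction of Walde's theorem [Wa]; see also [HL]. We include a short proof.

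**Lemma 6.1.** *Property $G_k$ implies the lower $(2k-1)$-Segal condition.*

*Proof.* A face $S$ outside the lower triangulation has a greedy gapped sequence $J=(i_0,\dots,i_k)$, given by $i_0=\min S$ and $i_{r+1}=\min(S\cap[i_r+2,n])$. The faces with a given sequence $J$ are exactly those satisfying
$$J\subseteq S\subseteq F_J=J\cup\{i_0+1,\dots,i_{k-1}+1\}\cup[i_k,n].$$
Every other face of $F_J$ lies in the lower triangulation or has a lexicographically larger sequence. So we may attach the simplices $F_J$ in decreasing lexicographic order, each along $\Lambda^J$. The set $J$ is gapped in $F_J$. ∎

**Proposition 6.2.** *If $Y$ is Segal in each of its $k$ variables, then $TY$ has property $G_k$, and so is lower $(2k-1)$-Segal.*

*Proof.* For $k=1$, apply (H) with $z$ between two elements of $J$. All the horns are then inner, and Segal spaces invert inner horn inclusions [JT].

Let $k\geq2$. By induction, the object $Y'$ of (2.1) has $G_{k-1}$ in the first variable and $G_1$ in the second. Let $J=\{i_0<i_1<\cdots\}$ be gapped with $|J|\ge k+1$. Consider
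$$\operatorname{Dec}_2\Lambda^J\ \subseteq\ E=\operatorname{Dec}_2\Lambda^J\cup\{(u,v):v(0)>i_{k-1}\}\ \subseteq\ \operatorname{Dec}_2\Delta^n .$$

For fixed $v$, the first inclusion is either an equality or $\Lambda^{J'}\subseteq\Delta^{[0,v(0)]}$, where $J'=J\cap[0,v(0))$ has at least $k$ elements.

For fixed $u$ with last value $x$, the second inclusion is either an equality or $\Lambda^{J''}\subseteq\Delta^{[x,n]}$. In the latter case $x\le i_{k-1}$, and $J''=(J\cap(x,n])\cup\{i_{k-1}\}$ has at least two elements.

Both inclusions are $Y'$-equivalences by (F2). ∎

**Example 6.3.** An $n$-simplex of $N_2\mathbb N$ is a finite multiset of pairs $1\le i<j\le n$. Let $X\subseteq N_2\mathbb N$ consist of the multisets whose intervals $[i,j]$ are totally ordered by inclusion. Simplicial operators act on the indices by partial monotone maps, so $X$ is a simplicial subset. It starts in degree $2$.

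Two non-nested pairs have the form $(i,l)$ and $(l',j)$, with $i<l'$ and $l<j$. On the face $\{i-1,i,j-1,j\}$ of the lower triangulation they become the non-nested pairs $(1,2)$ and $(2,3)$. Since $N_2\mathbb N$ is lower $3$-Segal, it follows that $X$ is too.

However, $(d_3,d_0)\colon X_3\to X_2^2=\mathbb N^2$ misses $(1,1)$. For $N_2A$ this map is a projection $A^3\to A^2$. So $X$ is not the nerve of an $E_2$-monoid.

### Proof of the equivalences in Theorem D

The implication (4)⇒(1) follows from (H) and Lemma 6.1. The implications (1)⇒(2)⇒(3) are [Po, Proposition 2.10].

Assume (3). We show by induction on $c\ge-1$ that all horn maps in dimensions $>k$ have $c$-connected fibres. The case $c=-1$ is the Kan condition.

Fix $m>k$ and $0\le i\le m$. In $[2m]$, take $J=\{1,3,\dots,2m-1\}$ and $z=2i$. Put $U=\Lambda^J$ and $U'=U\cup\Delta^{J\cup\{z\}}$, and consider
$$X_{2m}\xrightarrow{\ f\ }X(U')\xrightarrow{\ g\ }X(U).$$
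The composite is an equivalence, since $X$ is upper $(2m-1)$-Segal. By (H) and the inductive hypothesis, $f$ has $c$-connected fibres. Each fibre of $g$ thus receives a map from a point with $c$-connected fibres, and so is $(c+1)$-connected.

The map $g$ is the pullback of $X_m\to X(\Lambda^m_i)$ along $X(U)\to X(\Lambda^m_i)$. This last map is surjective on $\pi_0$, because the composite $X_{2m}\to X_m\to X(\Lambda^m_i)$ is. So every fibre of $X_m\to X(\Lambda^m_i)$ occurs as a fibre of $g$. This completes the induction. All these fibres are therefore contractible, which is (4). ∎

## 7. Simplicial sets as models

Let $\mathbf S_k$ be the category of simplicial sets starting in degree $k$. It is locally presentable and simplicial, with tensors $Z\wedge K_+$ and mapping complexes $\operatorname{Map}_*$. For $n\ge k$ put
$$\bar\Delta^n=\Delta^n/\operatorname{sk}_{k-1}\Delta^n,\qquad \partial\bar\Delta^n=\partial\Delta^n/\operatorname{sk}_{k-1}\Delta^n,$$
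and put $\bar\Delta^n=*$ for $n<k$. The maps $\partial\bar\Delta^n\to\bar\Delta^n$ generate the monomorphisms of $\mathbf S_k$.

For a set $\Sigma$ of monomorphisms in $\mathbf S_k$, let $\mathcal L_\Sigma$ be the $\infty$-category of $k$-invariant simplicial spaces $X$ for which every map in $\Sigma$ is an $X$-equivalence.

**Proposition 7.1.** *There is a left proper combinatorial simplicial model structure on $\mathbf S_k$ whose cofibrations are the monomorphisms and which presents $\mathcal L_\Sigma$. An object $Z$ is fibrant if and only if*

1. *$\operatorname{Map}_*(\bar\Delta^n,Z)\to\operatorname{Map}_*(\partial\bar\Delta^n,Z)$ is a Kan fibration for all $n\ge k$, and*
2. *$\operatorname{Map}_*(f,Z)$ is a trivial Kan fibration for all $f\in\Sigma$.*

*A fibrant $Z$ corresponds to the simplicial space $\nu Z=\operatorname{Map}_*(\bar\Delta^\bullet,Z)$.*

*Proof.* Invariance can be tested on finite simplicial sets. So $\mathcal L_\Sigma$ is presented by a left Bousfield localization, at a set of maps, of the injective model structure on bisimplicial sets. Let $\mathcal W$ be its class of weak equivalences. Let $i$ be the inclusion of $\mathbf S_k$ as discrete simplicial spaces, and take $i^{-1}\mathcal W$ as the weak equivalences of $\mathbf S_k$.

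*Existence.* We use Smith's theorem in the form of [HTT, §A.2.6]. It gives a left proper combinatorial model structure provided that the weak equivalences form a perfect class, are stable under pushout along cofibrations, and contain the maps with the right lifting property against all cofibrations.

The class $\mathcal W$ is accessible and closed under filtered colimits, and $i$ preserves filtered colimits. So $i^{-1}\mathcal W$ is perfect. Stability under pushout is (F1). A map with the right lifting property against all monomorphisms is a pointed homotopy equivalence, so it is a weak equivalence by $k$-invariance.

*The structure is simplicial.* For $X\in\mathcal L_\Sigma$, invariance gives natural equivalences
$$X(Z\wedge K_+)\simeq\lim_{\Delta^m\to K}X(Z\wedge\Delta^m_+)\simeq\operatorname{Map}(K,X(Z)).$$
So the tensor preserves weak equivalences in each variable. The pushout-product axiom follows by two-out-of-three.

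*The homotopy theory.* We adapt the diagonal comparison of [JT]. Let $\mathbf B_k$ be the category of bisimplicial sets $B$ with $B_{n,\bullet}=*$ for $n<k$. If these terms of $B$ are merely weakly contractible, then $B\to B/\operatorname{sk}_{k-1}B$ is a natural levelwise equivalence, where the skeleton is taken in the first variable. Together with functorial fibrant replacement, this gives $\mathbf B_k[\mathcal W^{-1}]\simeq\mathcal L_\Sigma$.

The diagonal $d\colon\mathbf B_k\to\mathbf S_k$ satisfies $di=\mathrm{id}$. Writing $\boxtimes$ for the external product, put
$$HB=\int^{l}i(B_{\bullet,l})\wedge(\Delta^l\boxtimes\Delta^l)_+ .$$
The two projections give natural maps $i(dB)\leftarrow HB\to B$. All three functors preserve colimits and send the generating monomorphisms of $\mathbf B_k$ to monomorphisms. For $B=iZ\wedge(\Delta^0\boxtimes\Delta^l)_+$, all three values project to $iZ$ by maps in $\mathcal W$. Induction over the skeleta in the second variable now shows that both natural maps lie in $\mathcal W$ for every $B$. Hence $i$ and $d$ induce inverse equivalences of localizations.

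*Fibrant objects.* A fibrant object satisfies (1) and (2) because the model structure is simplicial. Conversely, assume (1) and (2). By (1), $\nu Z$ is Reedy fibrant, so $(\nu Z)(K)\simeq\operatorname{Map}_*(K,Z)$ for $K\in\mathbf S_k$. It follows that $\nu Z\in\mathcal L_\Sigma$. For a trivial cofibration $f$, the map $\operatorname{Map}_*(f,Z)$ is then a Kan fibration and a weak equivalence, hence surjective. So $Z$ is fibrant.

The last assertion holds because $\bar\Delta^n$ corepresents evaluation in degree $n$ on $\mathcal L_\Sigma$. ∎

### Proof of Theorem C

Let $\Sigma$ consist of the inclusions $\bar\Delta^n\to M^n$ and $\bigvee_IS^k\to M^n$. By Theorem A and Corollary 3.3, $\mathcal L_\Sigma$ is the essential image of $N_k$. ∎

### End of the proof of Theorem D

Suppose that $X$ starts in degree $k$ and satisfies (4). Then $X$ is Kan. It is also $k$-invariant, because $Z\wedge\Delta^1_+$ is obtained from $Z\in\mathbf S_k$ by filling horns of dimension $>k$. So these $X$ form the category $\mathcal L_\Sigma$ for
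$$\Sigma=\{\Lambda^m_i/\operatorname{sk}_{k-1}\Delta^m\to\bar\Delta^m: m>k\}.$$

For this $\Sigma$, the fibrant objects are exactly the Kan complexes in $\mathbf S_k$. Indeed, Kan complexes satisfy (1) and (2) of Proposition 7.1. Conversely, (2) fills the horns of dimension $>k$, and all smaller horns are constant. The Kan complexes in $\mathbf S_k$ model pointed $(k-1)$-connected spaces $B$. So the objects of $\mathcal L_\Sigma$ are exactly the simplicial spaces $\operatorname{Map}_*(|\bar\Delta^\bullet|,B)$.

It remains to identify this object with $N_k\Omega^kB$. The $k$-fold bar construction of $\Omega^kB$ is $a\mapsto\operatorname{Map}_*(|Q^a|,B)$. By cell induction,
$$(N_k\Omega^kB)_n\simeq\operatorname{Map}_*(|W^n|,B).$$
The natural homeomorphism $|Z|\cong|\operatorname{Dec}Z|$ of edgewise subdivision [BHM, §1] gives a cosimplicial map $|\bar\Delta^n|\to|W^n|$. For $k=1$ it is the identity.

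Let $k\ge2$. Lemma 5.1, applied to $\Omega^kB$ for all pointed spaces $B$, shows that $|W^n|$ is equivalent to a wedge of $k$-spheres indexed by the sets $I$. The space $|\bar\Delta^n|$ is equivalent to a wedge of $k$-spheres given by the faces $\{0=i_0<i_1<\dots<i_k\}$. In homology, such a face maps to a signed sum of the spheres $\{j_1<\dots<j_k\}$ with $i_{r-1}<j_r\le i_r$. This matrix is triangular with diagonal entries $\pm1$. Both spaces are simply connected, so the map is an equivalence. ∎

## 8. The higher Waldhausen construction

Let $\mathcal E$ be an exact category. Following [Po], $S^{\langle k\rangle}_n(\mathcal E)$ is the category of functors $A\colon P_{k+1}(n)\to\mathcal E$ that vanish on tuples with a repeated entry and for which
$$0\to A(d_{k+1}\gamma)\to\dots\to A(d_0\gamma)\to0$$
is exact for all $\gamma\in P_{k+2}(n)$.

Let $S^{(k)}\mathcal E$ be the $k$-fold iterate of $S_\bullet=S^{\langle1\rangle}$. It is a reduced $k$-fold simplicial object in the $(2,1)$-category of categories. It is unital, since an admissible monomorphism with zero cokernel is invertible.

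I believe that versions of the following comparison, and of Proposition 6.2, appear in Poguntke's later work on this subject. I claim no novelty for these two statements.

**Proposition 8.1.** *If $\mathcal E$ is weakly idempotent complete, for example abelian, then $S^{\langle k\rangle}(\mathcal E)\simeq T\,S^{(k)}\mathcal E$.*

*Proof.* We first describe the right-hand side. The edgewise subdivision $\operatorname{sd}_m\Delta^n=\operatorname{diag}\operatorname{Dec}_m\Delta^n$ is the union of the boxes $\prod_r[x_r,y_r]$ contained in $P_m(n)$. It contains all covering relations and all elementary squares of this distributive lattice. Its fundamental category is therefore $P_m(n)$.

Also, $\operatorname{sd}_{2k}\Delta^n$ is the homotopy colimit of the objects $\prod_r\operatorname{sd}_2\Delta^{a_r}$ over the multisimplices of $\operatorname{Dec}_k\Delta^n$, as one checks in each degree. Mapping into $\mathcal E$, we find that $(TS^{(k)}\mathcal E)_n$ is the category of functors $B(i_1,j_1;\dots;i_k,j_k)$ on $P_{2k}(n)$ that satisfy the $S_\bullet$-conditions in each pair.

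For $1\le p\le k$, let $\mathcal A^p$ be the category of functors on $P_{2k-p+1}(n)$ that satisfy the $S^{\langle p\rangle}$-conditions in the first $p+1$ entries and the $S_\bullet$-conditions in each of the remaining $k-p$ pairs. Then $\mathcal A^1=(TS^{(k)}\mathcal E)_n$ and $\mathcal A^k=S_n^{\langle k\rangle}(\mathcal E)$.

For $p\geq 2$, suppress the last $k-p$ pairs from the notation. Define a functor $\mathcal A^{p-1}\to\mathcal A^p$, $B\mapsto A$, natural in $[n]$, by
$$A(\beta,j)=B(\beta;\beta_{\mathrm{last}},j).$$
We claim that it is an equivalence, with inverse
$$B(\beta;i,j)=\operatorname{coker}\big(A(\beta,i)\rightarrowtail A(\beta,j)\big).$$
The two formulas are mutually inverse up to natural isomorphism, and they preserve the vanishing conditions. It remains to check that they preserve exactness.

The Gabriel–Quillen embedding of $\mathcal E$ into an abelian category reflects short exact sequences and, under our hypothesis, admissible epimorphisms [Bü, Theorem A.1]. So exactness of bounded complexes may be checked in that abelian category.

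Given $B$, let $\gamma$ be a $(p+1)$-tuple ending in $x\le y$. The sequence of $A$ for $(\gamma,j)$ is the splice of
$$B(d_p\gamma;x,y)\rightarrowtail B(d_p\gamma;x,j)\twoheadrightarrow B(d_p\gamma;y,j)$$
with the exact complex $B(d_\bullet\gamma;y,j)$. It is therefore exact.

Given $A$, exactness of $B$ in $(i,j)$ is the third isomorphism theorem. Exactness in the suppressed pairs is the $3\times3$ lemma. Finally, the complexes $A(d_\bullet\gamma,i)$ and $A(d_\bullet\gamma,j)$ both have $A(\gamma)$ as their only homology, at the left end. The inclusion of the first into the second induces the identity on it. So the cokernel $B(d_\bullet\gamma;i,j)$ is exact. ∎

Theorem B now gives the following.

**Corollary 8.2.** *For weakly idempotent complete exact categories $\mathcal E$ and $\mathcal E'$, there are natural equivalences*
$$S_{a_1}\cdots S_{a_k}\mathcal E\simeq S^{\langle k\rangle}(\mathcal E)(K^a),\qquad \operatorname{Map}\big(S^{\langle k\rangle}\mathcal E,S^{\langle k\rangle}\mathcal E'\big)\simeq\operatorname{Map}\big(S^{(k)}\mathcal E,S^{(k)}\mathcal E'\big).$$
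*The same holds after passing to maximal subgroupoids.*
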